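\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Necessary and Sufficient Conditions for Transparency at Arbitrary Power in Chiral Waveguide Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a lossless array of $N$ qubits on a waveguide transmits a coherent field of finite power unchanged. The detunings, positions, and forward and backward couplings may all differ from qubit to qubit. The couplings and positions divide the array into blocks, and we prove that perfect transparency occurs if and only if the detunings in every block cancel in pairs. Thus the known sufficient conditions for equally coupled qubits are also necessary, and differently coupled pairs can be neither nested nor crossed unless their chiralities are inverse to each other. We assume only that each qubit couples to the drive and that equivalent nonchiral qubits have distinct frequencies. Transparency at one power implies transparency at all powers, and it is reciprocal when every qubit couples to both directions. A scaling argument also shows that the steady state is unique at every power whenever the undriven array traps no excitation. In particular, a transparent array whose qubits all favor the same direction reaches its transparent state from any initial state.
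\end{abstract}

\maketitle

\section{Introduction}

Waveguide quantum electrodynamics (QED) studies emitters that interact through a common one-dimensional field \cite{sheremet}. When the coupling is chiral, each emitter radiates unequally in the two directions \cite{lodahl}, and the order of the emitters along the waveguide becomes physically important. Experiments with superconducting qubits have stabilized entanglement through waveguide dissipation \cite{shah} and have recently reached cascaded chains of four qubits \cite{yang}.

Transparency is one of the simplest collective effects in these systems. For weak fields, Mukhopadhyay and Agarwal found it in chains with pairwise opposite detunings \cite{mukho}. At finite power the atoms generally fluoresce, so unit transmission of single photons does not guarantee that a coherent field passes unchanged \cite{fang}. For two atoms the fluorescence can be quenched \cite{rephaeli,ask}. Miao and Agarwal showed that two equally and chirally coupled atoms with opposite detunings and phase separation $n\pi$ are transparent at every power \cite{miao}. Zhang, Miao and Agarwal extended this to two nonchiral qubits with a complex exchange coupling, for which they also derived the conditions for a pure steady state \cite{zhang}.

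The mechanism is the formation of a dark state. Stannigel, Rabl and Zoller constructed such states for an even number of equally coupled atoms with paired detunings in a unidirectional waveguide \cite{stannigel}. Ramos \emph{et al.} and Pichler \emph{et al.} treated partial chirality at commensurate spacing \cite{ramos,pichler}, and Chu \emph{et al.} treated spin ensembles \cite{chu}. These many-atom results are sufficient conditions. They leave open whether unpaired detunings, unequal couplings, or other spacings can cooperate to give transparency, perhaps only at special powers. Uniqueness of the steady state follows by induction along the chain in the unidirectional limit \cite{stannigel,ramos,chu}, but backscattering spoils this induction.

In this paper, we give a necessary and sufficient condition for any number of atoms and prove uniqueness in the presence of backscattering. Section II connects perfect transmission with dark states. Section III states the criterion and its consequences. Section IV proves it for a single block of equivalent atoms, and Sec.~V shows that every transparent array splits into such blocks. Section VI treats uniqueness, the atomic populations, and weak intrinsic damping. Two facts about singlet states are proved in the Appendix.

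\section{From the Master Equation to Dark States in Chiral Waveguide QED}

\subsection{Quantum Master Equation for $N$ Atoms}

We use the Markovian model of Refs.~\cite{pichler,miao}, in which the atoms interact only through the waveguide. They are numbered in the order in which the forward wave meets them. Atom $j$ has detuning $\Delta_j$, propagation phase $\phi_j$, and couplings $k_{j1}\neq0$ and $k_{j2}$ to the forward and backward modes. The forward drive has amplitude $\alpha\neq0$ and power $p=|\alpha|^2$. Intrinsic damping is absent until Sec.~\ref{sec:damping}.

After a change of phase of each excited state, the couplings enter through
\begin{equation}
r_j=|k_{j1}|,\qquad v_j=k_{j2}k_{j1}^*e^{-2i\phi_j}/|k_{j1}|,
\end{equation}
and the jump operators are
\begin{equation}
L_1=\sum_j r_jS_j^-,\qquad L_2=\sum_j v_j^*S_j^- .
\end{equation}
With $n_j=S_j^+S_j^-$, the master equation reads
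\begin{equation}
\dot\rho=-i(K\rho-\rho K^\dagger)+L_1\rho L_1^\dagger+L_2\rho L_2^\dagger ,
\label{me}
\end{equation}
where $K=K_0+i(\alpha L_1^\dagger-\alpha^*L_1)$ and
\begin{equation}
\begin{aligned}
K_0&=\sum_j\Big[\Delta_j-\frac i2(r_j^2+|v_j|^2)\Big]n_j\\
&-i\sum_{j>m}r_jr_mS_j^+S_m^--i\sum_{j<m}v_jv_m^*S_j^+S_m^- .
\end{aligned}
\end{equation}
The transmitted field is $\alpha-L_1$, apart from a propagation phase, and the reflected field is $-L_2$. We write $t=1-\langle L_1\rangle/\alpha$ for the amplitude transmission, and $T$ and $R$ for the power transmission and reflectivity.

\subsection{Perfect Transmission and Dark States}

We call a steady state \emph{transparent} if $|t|=1$. This is stronger than $T=1$, which holds trivially in a unidirectional waveguide. Conservation of excitations gives $T+R=1$ in any steady state, so
\begin{equation}
p(1-|t|^2)=\langle L_1^\dagger L_1\rangle-|\langle L_1\rangle|^2+\langle L_2^\dagger L_2\rangle .
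\end{equation}
Transparency therefore means $L_2\rho=0$ and $L_1\rho=\langle L_1\rangle\rho$. As noted for two qubits in Ref.~\cite{zhang}, $L_1$ is nilpotent, so the eigenvalue must vanish. Equation~(\ref{me}) then says that $\rho$ commutes with $K+K^\dagger$. Hence $\rho$ is a mixture of \emph{dark states} \cite{kraus}, that is, eigenvectors of $K$ annihilated by $L_1$ and $L_2$. Conversely, a dark state is stationary and leaves the input field unchanged.

Since $L_2$ annihilates a dark state, we may replace $K_0$ by
\begin{equation}
Q=K_0+iL_2^\dagger L_2=\sum_jz_jn_j-i\sum_{j>m}w_{jm}S_j^+S_m^- ,
\label{Q}
\end{equation}
where
\begin{equation}
\begin{gathered}
w_{jm}=r_jr_m-v_jv_m^*,\qquad z_j=\Delta_j-i\eta_j/2,\\
\eta_j=w_{jj}=|k_{j1}|^2-|k_{j2}|^2 .
\end{gathered}
\end{equation}
The operator $Q$ moves excitations only downstream. It is triangular, and its eigenvalues are the sums of $z_j$ over the excited atoms. The dark-state conditions become
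\begin{equation}
L_1\ket\psi=L_2\ket\psi=0,\quad (Q+i\alpha L_1^\dagger)\ket\psi=E\ket\psi .
\label{dark}
\end{equation}
The eigenvalue $E$ is real, because $K-K^\dagger=-i(L_1^\dagger L_1+L_2^\dagger L_2)$.

Let $\hat n=\sum_jn_j$ and $\lambda\ne0$. Conjugation by $\lambda^{\hat n}$ leaves $Q$ and $K_0$ fixed, multiplies $L_1^\dagger$ by $\lambda$, and divides $L_1$ and $L_2$ by $\lambda$. Thus $\lambda^{\hat n}\ket\psi$ is dark at amplitude $\lambda\alpha$. Transparency cannot be confined to special powers.

\section{Transparency in an $N$-Atom Waveguide QED with Arbitrary Couplings and Detunings}

Atoms with the same pair $(r_j,v_j)$ form a \emph{class}. For positive couplings, this means equal $k_1$, equal $k_2$, and, if $k_2\neq0$, phase separations that are multiples of $\pi$. Two different classes $a$ and $b$ \emph{interact} if $w_{ab}\neq0$. We cut each class at the position of every atom of a class that interacts with it, and call the resulting pieces \emph{blocks}.

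We assume throughout that atoms in the same nonchiral class ($\eta=0$) have distinct detunings. This excludes degenerate cases such as two identical nonchiral atoms, whose singlet decouples completely. The assumption is empty when every $\eta_j\neq0$.

\smallskip
\noindent\textbf{Transparency criterion.} \emph{The following statements are equivalent.}

\emph{(i) A transparent steady state exists for some $p>0$.}

\emph{(ii) A transparent steady state exists for every $p>0$.}

\emph{(iii) The atoms of every block can be grouped into pairs with detunings $(\Delta,-\Delta)$.}

\noindent\emph{When they hold, there is exactly one transparent steady state at each $\alpha$. It is pure, and it is a product over the blocks.}
\smallskip

The sufficiency of (iii) for a single block is the result of Refs.~\cite{stannigel,pichler}. The main new content is that (i) implies (iii). We describe the consequences first, using positive couplings in the examples.

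For $N=2$ and $k_2\neq0$, the three conditions of Ref.~\cite{miao} (equal couplings, $\phi=n\pi$, and opposite detunings) are all necessary. More generally, a periodic array with equal couplings, $k_2\ne0$, and spacing $\phi\neq n\pi$ has only single-atom blocks. It has $|t|<1$ at every power, whatever its length and detunings.

If all $\eta_j$ have the same strict sign, then $r_jr_m\neq|v_jv_m|$ and all classes interact. The blocks are simply the uninterrupted strings of equivalent atoms. For example, take two pairs $(a,a')$ and $(b,b')$, each transparent on its own. If they belong to the same class, every ordering is transparent. If the classes differ by any amount, the ordering $aa'bb'$ remains transparent, but the nested ordering $abb'a'$ and the crossed ordering $aba'b'$ do not.

Different classes can be interleaved freely when $w_{ab}=0$, that is, when
\begin{equation}
\frac{k_{a1}}{k_{a2}}=\frac{k_{b2}}{k_{b1}},\qquad \phi_b-\phi_a=n\pi .
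\label{inverse}
\end{equation}
The mirrored couplings $k_{a1}=k_{b2}$, $k_{a2}=k_{b1}$ used for nonreciprocity in Ref.~\cite{miao} satisfy this condition. Giving each of those two atoms an equivalent partner of opposite detuning therefore makes the array transparent, in any order.

The criterion is more restrictive than its weak-field counterpart. For one nonchiral class with nonzero detunings, the linear transmission equals unity when $\sum_j1/\Delta_j=0$. Detunings proportional to $(3,6,-2)$ satisfy this, yet give $|t|<1$ at every $p>0$.

Finally, suppose that all $k_{j2}\neq0$. Reversing the drive exchanges the two couplings and reverses the order of the atoms. It changes neither the classes, nor which classes interact, nor the blocks. Perfect transparency is then always reciprocal, although the same arrays can be strongly nonreciprocal away from transparency \cite{miao,hamann}.

\section{Antisymmetric Detunings in a Single Block}
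\label{sec:block}

\subsection{Collective Spin Operators}

For a nonempty set $\Lambda$ of atoms in one class, define the Hermitian vector operators
\begin{equation}
\mathbf J_\Lambda=\sum_{j}\mathbf S_j,\qquad
\mathbf Y_\Lambda=\sum_{j}\Delta_j\mathbf S_j+\eta\sum_{m<j}\mathbf S_m\times\mathbf S_j ,
\end{equation}
with sums over $\Lambda$. We use $S_j^+S_m^--S_m^+S_j^-=2i(\mathbf S_m\times\mathbf S_j)^z$. The terms of $Q$ that involve only $\Lambda$ then add up to
\begin{equation}
Q_\Lambda=Y_\Lambda^z+\frac12\sum_j\Delta_j-\frac{i\eta}{2}J_\Lambda^+J_\Lambda^- .
\label{QY}
\end{equation}

\emph{The only eigenvector of $Q_\Lambda$ annihilated by $J_\Lambda^-$ is the ground state $\ket0$.} To see this, consider such an eigenvector with $n$ excitations. Its eigenvalue is real by Eq.~(\ref{QY}), and has imaginary part $-n\eta/2$ by triangularity. Hence $n=0$ if $\eta\ne0$. If $\eta=0$, repeated commutators of $J^-_\Lambda$ with $Q_\Lambda$ show that $\sum_j\Delta_j^kS_j^-$ annihilates the vector for all $k\ge0$. The detunings are distinct, so each $S_j^-$ does, and again $n=0$. It follows in particular that
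\begin{equation}
\mathbf J_\Lambda\ket\varphi=0\ \text{ and }\ Y_\Lambda^z\ket\varphi=0\quad\Longrightarrow\quad\ket\varphi=0 .
\label{inj}
\end{equation}

For an isolated block $B$, Eq.~(\ref{dark}) reads
\begin{equation}
J_B^-\ket\psi=0,\qquad(Q_B+\Omega J_B^+)\ket\psi=E\ket\psi,
\label{blockdark}
\end{equation}
with $\Omega=i\alpha r$. The component of $\ket\psi$ with the fewest excitations is an eigenvector of $Q_B$ annihilated by $J_B^-$. It is thus proportional to $\ket0$, and $E=0$. The solution is unique up to a factor, since two independent solutions would have a combination with no $\ket0$ component.

\subsection{Construction of the Dark State}

We recall the construction of Refs.~\cite{stannigel,pichler}. For two atoms with $\Delta_2=-\Delta_1$, we have $z_2^*=-z_1\neq0$, and
\begin{equation}
\ket D=\ket{gg}-\frac{\Omega}{z_1}\big(\ket{eg}-\ket{ge}\big)
\label{dimer}
\end{equation}
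solves Eq.~(\ref{blockdark}). The pair acts on downstream atoms only through $S_1^-+S_2^-$, which annihilates $\ket D$. A product of consecutive dimers is therefore dark.

Other orderings follow by exchanging neighbors. For neighbors $j,j+1$ in the block, let $\ket\pm=(\ket{eg}\pm\ket{ge})/\sqrt2$ and $\delta=\Delta_j-\Delta_{j+1}$. The operator $\mathbf Y_B$ involves this pair only through its total spin, except for the term
\begin{equation}
\mathbf X=\tfrac12\delta(\mathbf S_j-\mathbf S_{j+1})+\eta\,\mathbf S_j\times\mathbf S_{j+1}.
\end{equation}
This term is odd under exchange of the two spins, so it connects only the singlet with the triplet. Explicitly,
\begin{equation}
\mathbf X\ket-=y\,\mathbf S_j\ket-,\qquad y=\delta-i\eta\neq0 .
\label{y}
\end{equation}
Exchanging the detunings replaces $y$ by $-y^*$. The same change is produced by the unitary $U$ that multiplies $\ket-$ by $-y/y^*$ and fixes the triplet. Since $U$ commutes with $\mathbf J_B$, it maps dark states to dark states. The existence of a dark state thus does not depend on the order within the block, and paired detunings are sufficient.

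\subsection{Necessity of Paired Detunings}

Suppose that Eq.~(\ref{blockdark}) has a solution, with unit amplitude on $\ket0$. Let $c_1$ be the amplitude for exciting only the first atom. For the other atoms $j\geq2$, let the vector $\mathbf c$ collect the amplitudes for exciting only $j$, and let $\mathbf d$ collect those for exciting only $1$ and $j$. Let $M$ be the one-excitation matrix of $Q_B$ on these other atoms, and $\mathbf e=(1,\dots,1)^T$. The eigenvalue equation gives
\begin{equation}
\begin{gathered}
z_1c_1=-\Omega,\qquad M\mathbf c=-(\Omega-i\eta c_1)\mathbf e,\\
(z_1+M)\mathbf d=-\Omega(\mathbf c+c_1\mathbf e),
\end{gathered}
\end{equation}
while $J_B^-\ket\psi=0$ gives $\mathbf e^T\mathbf c=-c_1$ and $\mathbf e^T\mathbf d=0$. As $c_1\neq0$, the block has more than one atom. The vector $\mathbf x=\mathbf d-c_1\mathbf c$ satisfies $(z_1+M)\mathbf x=-i\eta c_1^2\mathbf e$ and $\mathbf e^T\mathbf x=c_1^2\neq0$. Hence
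\begin{equation}
(z_1+M+i\eta\,\mathbf e\mathbf e^T)\,\mathbf x=0,\qquad\mathbf x\neq0 .
\end{equation}
This matrix is upper triangular, with diagonal entries $z_1+z_j^*=\Delta_1+\Delta_j$. Some other atom must therefore have detuning $-\Delta_1$.

For $\eta=0$, any atom can be placed first. Every atom then has a partner, and the partners form a pairing because the detunings are distinct.

For $\eta\neq0$, move the partner of the first atom to the second position. The $n$-excitation components obey $Q_B\ket{\psi_n}=-\Omega J_B^+\ket{\psi_{n-1}}$, which has a unique solution because $Q_B$ is invertible for $n\geq1$. If $\ket\varphi$ solves the same recursion for atoms $3,4,\dots$ alone, then $\ket D\otimes\ket\varphi$ is that solution. The condition $J_B^-\ket\psi=0$ now says that $\ket\varphi$ is dark. Induction completes the pairing.

\section{Splitting of a Transparent Array into Blocks}
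\label{sec:split}

Let $\ket\psi$ be a dark state of a general array. Denote its most highly excited nonzero component by $\ket\chi$, and the components with one and two fewer excitations by $\ket{\chi'}$ and $\ket{\chi''}$. Each is annihilated by $L_1$ and $L_2$, and Eq.~(\ref{dark}) gives
\begin{align}
L_1^\dagger\ket\chi&=0,\label{e0}\\
(Q-E)\ket\chi+i\alpha L_1^\dagger\ket{\chi'}&=0,\label{e1}\\
(Q-E)\ket{\chi'}+i\alpha L_1^\dagger\ket{\chi''}&=0.\label{e2}
\end{align}
We show that these three equations force every block to be a singlet in $\ket\chi$, and then extend the splitting to all of $\ket\psi$.

Two elementary facts will be used repeatedly. The first is a \emph{separation rule}: a vector annihilated by $\sum_jS_j^\pm$ and by $\sum_jq_jS_j^z$ is a singlet on each level set of the numbers $q_j$. Indeed, commutators generate $\sum_jq_j^kS_j^\pm$ for all $k$, and polynomial interpolation isolates each level set. The rule holds for spins of any size. The second fact is that $L_1^\dagger$ is injective on states with fewer than $N/2$ excitations. This holds because conjugation by $\prod_jr_j^{-n_j}$ turns $L_1^\dagger$ into the total raising operator.

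\subsection{The Most Highly Excited Component}

By Eq.~(\ref{e0}), $\ket\chi$ is annihilated by $[L_1^\dagger,L_1]=2\sum_jr_j^2S_j^z$, and hence by $\sum_jr_j^{2k+1}S_j^\pm$ for all $k\geq0$. The atoms with any given value of $r_j$ thus form a singlet. Commuting their raising operator with $L_2$ gives the sum of $v_j^*S_j^z$ over these atoms. The separation rule then yields
\begin{equation}
\mathbf J_a\ket\chi=0\quad\text{for every class }a .
\label{singlet}
\end{equation}
In particular, $\ket\chi$ has $N/2$ excitations.

For an atom $l$ outside class $a$, let $\mathbf P_{al}=\sum_{j\in a,\,j<l}\mathbf S_j$ be the spin of the atoms of $a$ upstream of $l$. For $\mu,\nu\in\{+,-,z\}$, define $W_{ab}^{\mu\nu}=\sum_{l\in b}P_{al}^\mu S_l^\nu$. Then
\begin{equation}
Q=\sum_aQ_a-i\sum_{a\neq b}w_{ba}W_{ab}^{-+}.
\label{Qsplit}
\end{equation}
The operator $W_{ab}$ is a vector under both $\mathbf J_a$ and $\mathbf J_b$, and $\mathbf Y_a$ is a vector under $\mathbf J_a$. We decompose all states into sectors labeled by the total spins $s_a$ of the classes. The operators $L_1$, $L_1^\dagger$ and $L_2$ preserve these sectors.

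The state $Q\ket\chi$ has components of three kinds: all spins zero, a single $s_a=1$, or $s_a=s_b=1$ for two classes, with the unlisted spins zero. By Eq.~(\ref{e1}) and injectivity, $\ket{\chi'}$ has no other components. It has none of the first kind either, since its total $J^z$ is $-1$. The first kind therefore fixes $E=\frac12\sum_j\Delta_j$.

In a sector $s_a=s_b=1$, write $\ket{\chi'}$ as $\ket{0,-1}\ket A+\ket{-1,0}\ket{A'}$. Here the labels are $(J_a^z,J_b^z)$, and $\ket A,\ket{A'}$ lie in the multiplicity space. Annihilation by $L_1$ and $L_2$, together with the $(0,0)$ component of Eq.~(\ref{e1}), gives
\begin{equation}
\begin{gathered}
r_a\ket A+r_b\ket{A'}=0,\qquad v_a^*\ket A+v_b^*\ket{A'}=0,\\
r_b\ket A+r_a\ket{A'}=0 .
\end{gathered}
\end{equation}
Either $r_a\neq r_b$, or $r_a=r_b$ and $v_a\neq v_b$. In both cases $\ket A=\ket{A'}=0$. The $(-1,1)$ component of Eq.~(\ref{e1}) then reads $w_{ba}W_{ab}^{-+}\ket\chi=0$. Commutators with $J_a^\pm$ and $J_b^\pm$ generate the other components, so for interacting classes
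\begin{equation}
W_{ab}^{\mu\nu}\ket\chi=0\quad\text{for all }\mu,\nu .
\label{Wzero}
\end{equation}
The remaining sectors of Eq.~(\ref{e1}), with $[J_a^+,Y_a^-]=2Y_a^z$, give
\begin{equation}
\ket{\chi'}=\sum_a\frac{i}{2\alpha r_a}Y_a^-\ket\chi .
\label{chi1}
\end{equation}

\subsection{Exclusion of Crossed and Nested Classes}

Fix two interacting classes $a$ and $b$, and treat the other atoms as spectators. Draw the atoms of $a$ and $b$ on a line in their actual order. A \emph{planar pattern} $\ket C$ is a product of two-atom singlets, each joining atoms of the same class, whose arcs can be drawn above the line without any crossing. Appendix~\ref{app:planar} shows that Eqs.~(\ref{singlet}) and (\ref{Wzero}) make $\ket\chi$ a superposition of planar patterns. This excludes crossing. Nesting is still allowed, and to exclude it we need Eq.~(\ref{e2}).

Let $\Pi$ project on $s_a=s_b=1$ with all other spins zero. The state $\ket\xi=\Pi\ket{\chi''}$ has $(J_a^z,J_b^z)=(-1,-1)$. By Eqs.~(\ref{Qsplit}) and (\ref{chi1}), the $(-1,0)$ component of Eq.~(\ref{e2}) in this sector is
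\begin{equation}
\begin{aligned}
i\alpha r_bJ_b^+\ket\xi&+\frac{i}{2\alpha r_a}Y_a^-Y_b^z\ket\chi\\
&+\frac{w_{ba}}{2\alpha r_b}\Pi W_{ab}^{-+}Y_b^-\ket\chi=0 .
\end{aligned}
\end{equation}
Terms involving a third class do not contribute, since they leave that class with spin one or leave one of $s_a,s_b$ equal to zero. We apply $J_b^-$ and use $J_b^-J_b^+\ket\xi=2\ket\xi$, $[J_b^-,Y_b^z]=Y_b^-$, and $[J_b^-,W_{ab}^{-+}]=-2W_{ab}^{-z}$. This gives
\begin{equation}
\ket\xi=-\frac{Y_a^-Y_b^-\ket\chi}{4\alpha^2r_ar_b}+\frac{w_{ba}}{2i\alpha^2r_b^2}\Pi W_{ab}^{-z}Y_b^-\ket\chi .
\end{equation}
The $(0,-1)$ component gives the same formula with $a$ and $b$ exchanged. The two expressions must agree, so
\begin{equation}
\frac{w_{ba}}{r_b^2}\Pi W_{ab}^{-z}Y_b^-\ket\chi=\frac{w_{ab}}{r_a^2}\Pi W_{ba}^{-z}Y_a^-\ket\chi .
\label{consist}
\end{equation}

We evaluate both sides on planar patterns. The atoms of $a$ lying under an arc $(l,l')$ of $b$ are paired among themselves. Hence $\mathbf P_{al}\ket C=\mathbf P_{al'}\ket C$, and $W_{ab}^{\mu\nu}\ket C=0$. Two arcs of $b$ are either disjoint or nested, so their cross terms in $\mathbf Y_b$ contain the total spin of one arc and vanish. Equation~(\ref{y}) then gives
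\begin{equation}
\mathbf Y_b\ket C=\sum_{(l,l')\subset b}y_{ll'}\,\mathbf S_l\ket C ,
\label{Yarc}
\end{equation}
where the sum is over arcs with $l<l'$, and $y_{ll'}=\Delta_l-\Delta_{l'}-i\eta_b$. Commuting $W_{ab}^{-z}$ to the right, we obtain
\begin{equation}
W_{ab}^{-z}Y_b^-\ket C=-\sum_{(l,l')\subset b}y_{ll'}P_{al}^-S_l^-\ket C ,
\end{equation}
which already has $s_a=s_b=1$. Applying $J_a^+J_b^+$ turns Eq.~(\ref{consist}) into
\begin{equation}
\frac{w_{ba}}{r_b^2}\Theta_b\ket\chi=\frac{w_{ab}}{r_a^2}\Theta_a\ket\chi,
\label{theta}
\end{equation}
where $\Theta_b$ acts on each pattern as
\begin{equation}
\Theta_b\ket C=\sum_{(l,l')\subset b}y_{ll'}P_{al}^zS_l^z\ket C,
\end{equation}
and $\Theta_a$ is defined with the classes exchanged. Appendix~\ref{app:loops} shows that $\Theta_a\ket{C'}$ is orthogonal to $\Theta_b\ket C$ for any two planar patterns. Both sides of Eq.~(\ref{theta}) therefore vanish.

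Now project on a configuration $m$ of the $S^z$ values of all atoms in $a$. Write $\ket{\chi_m}=\langle m|\chi\rangle$, and let $q_l$ be the value of $P_{al}^z$ in this configuration. In every pattern that contributes to $\ket{\chi_m}$, the two ends of an arc of $b$ have the same $q_l$. Each level set $\Lambda\subset b$ of $q_l$ is thus a singlet in $\ket{\chi_m}$. Equation~(\ref{Yarc}), applied to $\Lambda$, gives
\begin{equation}
0=\bra m\Theta_b\ket\chi=\sum_\Lambda q_\Lambda Y_\Lambda^z\ket{\chi_m}.
\end{equation}
The terms are mutually orthogonal, because in each only $\Lambda$ has nonzero spin. By Eq.~(\ref{inj}), either $\ket{\chi_m}=0$ or every $q_\Lambda$ vanishes. Hence $P_{al}^z\ket\chi=0$ for all $l\in b$, and commutators with $J_a^\pm$ give $\mathbf P_{al}\ket\chi=0$.

The spin of a block of $a$ is a difference of two operators from among $0$, $\mathbf J_a$, and the $\mathbf P_{al}$ with $l$ in an interacting class. We conclude that
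\begin{equation}
\mathbf J_B\ket\chi=0\quad\text{for every block }B.
\label{blocksinglet}
\end{equation}

\subsection{Factorization of the Dark State}

Consider an atom $j$ and the upstream atoms $m$ outside its block that have $w_{jm}\neq0$. By definition of the blocks, these atoms fill whole blocks. Consequently,
\begin{equation}
Q\ket\varphi=\sum_BQ_B\ket\varphi\quad\text{if all }J_B^-\ket\varphi=0 .
\label{decouple}
\end{equation}
A product of dark states of the blocks is therefore dark. Together with Sec.~\ref{sec:block}, this proves that (iii) implies (ii).

For the converse, we show by downward induction that every component $\ket{\psi_n}$ is annihilated by all $J_B^-$. Equation~(\ref{blocksinglet}) starts the induction. Label the sectors now by the block spins $s_B$. If the claim holds for $\ket{\psi_n}$, this component has $\sum_Bs_B=N/2-n$. Each $Y_B^z$ raises one spin by at most one unit. By Eq.~(\ref{decouple}), the state
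\begin{equation}
i\alpha L_1^\dagger\ket{\psi_{n-1}}=-(Q-E)\ket{\psi_n}
\end{equation}
thus has $\sum_Bs_B\leq N/2-n+1$. By injectivity, so does $\ket{\psi_{n-1}}$. Its total $J^z$ is $-(N/2-n+1)$, so every block must be in a lowest-weight state. This completes the induction.

Equation~(\ref{dark}) now becomes $\sum_BA_B\ket\psi=E\ket\psi$, where $A_B=Q_B+\Omega_BJ_B^+$. Let $\mathcal V_B$ be the support of the reduced state of block $B$. It is annihilated by $J_B^-$. It is also invariant under $A_B$, because $A_B\ket\psi=(E-\sum_{B'\neq B}A_{B'})\ket\psi$ and the operator on the right does not act on $B$. On $\mathcal V_B$, the operator $A_B$ agrees with the Hermitian operator
\begin{equation}
H_B=Y_B^z+\frac12\sum_{j\in B}\Delta_j+\Omega_BJ_B^++\Omega_B^*J_B^- .
\label{HB}
\end{equation}
Hence $\mathcal V_B$ is spanned by solutions of Eq.~(\ref{blockdark}). By Sec.~\ref{sec:block}, the detunings of $B$ are paired and $\mathcal V_B$ is one-dimensional. This proves that (i) implies (iii), and that the dark state is unique and factorizes. The criterion is established.

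\section{Uniqueness of the Steady State and Intrinsic Damping}

\subsection{Uniqueness at Arbitrary Power}

A dark state could coexist with a fluorescing steady state. The following result, which applies to nontransparent arrays as well, rules this out.

\smallskip
\noindent\textbf{Uniqueness.} \emph{If $\ket0$ is the only dark state at $\alpha=0$, then Eq.~(\ref{me}) has a unique steady state for every $\alpha$. If (iii) also holds, every initial state converges to the transparent state.}
\smallskip

We use three standard properties of finite-dimensional Lindblad equations \cite{baumgartner}. The support of a steady state is invariant under $K$ and the jump operators. Every nonzero subspace with this invariance carries a steady state. The positive and negative parts of a Hermitian stationary operator are stationary.

At $\alpha=0$ we have $d\langle\hat n\rangle/dt=-\langle L_1^\dagger L_1+L_2^\dagger L_2\rangle$. Every steady state is then a mixture of dark states, and so equals $\ket0\bra0$. The kernel of the Liouvillian is one-dimensional. It remains so for small $|\alpha|$, since a small perturbation cannot lower the rank of a matrix.

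Suppose that there were two steady states at some $\alpha$. The positive and negative parts of their difference would have orthogonal supports $\mathcal V_\pm$. Both are invariant under $L_1$, $L_2$ and $K_0+i\alpha L_1^\dagger$. The subspaces $\lambda^{\hat n}\mathcal V_\pm$ have the same invariance at amplitude $\lambda\alpha$, and they intersect only in zero. They would carry two different steady states for arbitrarily small $\lambda$, which is a contradiction.

If $\ket\psi$ is dark and normalized, Eq.~(\ref{me}) gives
\begin{equation}
\frac{d}{dt}\bra\psi\rho\ket\psi=\sum_{i=1,2}\bra\psi L_i\rho L_i^\dagger\ket\psi\geq0 .
\end{equation}
The time average of $\rho$ tends to the unique steady state, so this nondecreasing overlap tends to one. This proves convergence. The argument uses only that the undriven Hamiltonian conserves excitations, so its uniqueness conclusion also covers exchange couplings such as those of Ref.~\cite{zhang}.

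An undriven dark state is an eigenvector of $Q$ with a real eigenvalue. The hypothesis therefore holds whenever no nonempty subset of the $\eta_j$ sums to zero. This includes every array with $|k_{j1}|>|k_{j2}|$ for all $j$, however weak the chirality.

The hypothesis also holds for two chiral classes that obey Eq.~(\ref{inverse}). In that case $L_1$ and $L_2$ are independent combinations of $J_a^-$ and $J_b^-$, and $Q=Q_a+Q_b$. The support of an undriven dark state in each class is annihilated by that class's $J^-$ and is invariant under its $Q$. By Sec.~\ref{sec:block}, it contains only the ground state.

\subsection{Atomic Populations and Weak Intrinsic Damping}
\label{sec:damping}

Although the transparent state can be entangled across a whole block, its populations are simple:
\begin{equation}
\langle n_j\rangle=\frac{r_j^2p}{\Delta_j^2+\eta_j^2/4+2r_j^2p}.
\label{pop}
\end{equation}
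For consecutive dimers this follows from Eq.~(\ref{dimer}) and agrees with Ref.~\cite{miao}. It remains to check that exchanging two neighboring detunings exchanges the two populations.

Let $\rho_{-+}=\bra-\rho\ket+$ be the coherence of this pair. The dark state is an eigenvector of Eq.~(\ref{HB}), so $\langle[H_B,\ket-\bra-]\rangle=0$. By Eq.~(\ref{y}), this says that $y\rho_{-+}$ is real. The unitary $U$ therefore sends $\rho_{-+}$ to $-(y/y^*)\rho_{-+}=-\rho_{-+}^*$. It reverses $\langle n_j-n_{j+1}\rangle=2\,\mathrm{Re}\,\rho_{-+}$, and it preserves $\langle n_j+n_{j+1}\rangle$ and all other populations. This proves Eq.~(\ref{pop}) for every ordering.

Now add intrinsic damping, with population decay rates $2\gamma_j$, to a transparent array that satisfies the uniqueness hypothesis. The zero eigenvalue of the Liouvillian is simple, so the steady state depends analytically on small $\gamma_j$. Photon balance gives $p(1-T-R)=\sum_j2\gamma_j\langle n_j\rangle$, and hence
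\begin{equation}
1-T-R=\sum_j\frac{2\gamma_jr_j^2}{\Delta_j^2+\eta_j^2/4+2r_j^2p}+O(\gamma^2).
\end{equation}
To first order the leakage does not depend on the ordering within the blocks, and it is bounded by $\sum_j\gamma_j/p$.

\section{Conclusions}

We have characterized the qubit arrays that transmit coherent light of finite power unchanged. They are exactly those whose blocks have pairwise opposite detunings. Different blocks are unentangled in the transparent state, and different classes can be interleaved freely only when their effective coupling $w_{ab}$ vanishes. Transparency is independent of power, and it is reciprocal when all atoms couple to both directions. For atoms that favor a common direction, the transparent state attracts every initial state.

The classification concerns lossless, Markovian arrays without direct exchange. It does not cover atoms that are uncoupled from the driven mode or degenerate atoms in one nonchiral class, and the convergence proof gives no relaxation rate. Within this setting, it lists every configuration that can be used for distortion-free transmission or for stabilizing a pure state with a single guided drive.

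\appendix

\section{Singlet States of Two Interleaved Classes}

\subsection{Reduction to Planar Patterns}
\label{app:planar}

We prove that a state of the atoms of $a$ and $b$ that is annihilated by $\mathbf J_a$, $\mathbf J_b$ and $W_{ab}^{zz}$ is a superposition of planar patterns. Such a state is also annihilated by $W_{ba}^{zz}=J_a^zJ_b^z-W_{ab}^{zz}$. The proof is by induction on the number of atoms, the empty case being trivial.

Divide the atoms into maximal consecutive \emph{runs} of one class, with total spins $\mathbf F_1,\mathbf F_2,\dots$. All the operators above depend only on the $\mathbf F_i$. We may therefore decompose each run into irreducible multiplets and consider a state in a single product of multiplets, with spins $f_1,f_2,\dots$.

Suppose that some $f_i=0$. That run factors out as a singlet, and every singlet is a superposition of noncrossing pairings \cite{rumer}. The other factor satisfies the same conditions with the run deleted, so it is planar by induction. Reinserting the run creates no crossing.

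It remains to show that no nonzero solution exists when all $f_i>0$. Expand the state in eigenvectors of the $F_i^z$, with amplitudes $\chi(m_1,m_2,\dots)$. Let $q_i$ be the sum of the $m_{i'}$ over earlier runs of the class opposite to that of run $i$. Fix all the $m$ values of one class. The resulting state of the other class is annihilated by its total spin and by $\sum_iq_iF_i^z$. By the separation rule, it is a singlet on each level set of $q_i$.

Let $m$ be the lexicographically largest configuration with $\chi(m)\neq0$. We claim that $m_i=f_i$ for every $i$. Assume this for all earlier runs. The runs alternate and the earlier $m$ values are positive, so $q_i$ exceeds $q_{i'}$ for every earlier run $i'$ of the same class. Run $i$ is thus the first in its level set $\Lambda$.

Suppose that $m_i<f_i$. Apply the raising operator of $\Lambda$ and take the component with $m_i$ increased by one. With $u_i$ the $i$th unit vector, we find
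\begin{equation}
\beta_i\,\chi(m)+\sum_{i'\in\Lambda,\ i'>i}\beta_{i'}\,\chi(m+u_i-u_{i'})=0,
\end{equation}
where the $\beta$ are ladder matrix elements and $\beta_i\neq0$. Every configuration in the sum is lexicographically larger than $m$, so its amplitude vanishes. This gives $\chi(m)=0$, a contradiction. Hence $m_i=f_i>0$ for all $i$, which is incompatible with $J_a^z+J_b^z=0$.

\subsection{Orthogonality of the Two Nesting Terms}
\label{app:loops}

The overlap of $\Theta_a\ket{C'}$ with $\Theta_b\ket C$ is a linear combination, over $j\in a$ and $l\in b$, of the products
\begin{equation}
\bra{C'_a}S_j^zP_{al}^z\ket{C_a}\;\bra{C'_b}P_{bj}^zS_l^z\ket{C_b},
\label{product}
\end{equation}
where $C_a$ and $C_b$ are the parts of $C$ in the two classes. We show that each product vanishes, using the loop representation of valence-bond overlaps \cite{sutherland}.

Draw $C$ above the line and $C'$ below it. The arcs form disjoint simple closed loops, each passing through atoms of one class only. Spins alternate along a loop, as does the direction in which the loop crosses the line. The contributing spin configurations thus correspond to orientations of the loops, with an excited atom marking an upward crossing. Reversing a loop changes the sign of an even number of singlets, so all orientations have the same weight.

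The first factor in Eq.~(\ref{product}) is therefore proportional to the average of $S_j^zP_{al}^z$ over independent orientations of the loops of $a$. A loop contributes to $2P_{al}^z$ its signed number of crossings to the left of $l$. Up to sign, this is its winding number around $l$. Only the loop through $j$ is correlated with $S_j^z$. The first factor thus vanishes unless the loop through $j$ encloses $l$. In the same way, the second factor vanishes unless the loop through $l$ encloses $j$. Two disjoint simple closed curves cannot each enclose the other, so the product is zero.

\end{document}
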